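# Global phase boundaries of a rotating Bose-Einstein condensate in a quadratic-plus-quartic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize, over all complex order parameters, the weak-coupling energy of a repulsive condensate that rotates in a trap of anharmonicity $\lambda$. We prove that the ground state is axially symmetric at every rotational frequency if and only if the coupling satisfies $\sigma a\le\lambda(7+\sqrt{337})/3$. The first two continuous transitions are shown to be true ground-state transitions near their end points. For every circulation $m$, the discontinuous transition from $m-1$ to $m$ is located exactly up to a coupling of order $\lambda m^{3/2}$, and this order is optimal. For all large $m$, the instability lines that have been identified with continuous transitions are not phase boundaries.

## I. Introduction

In a harmonic trap, a repulsive condensate responds to rotation by admitting vortices with one unit of circulation each. A quartic term in the potential, as in the experiment of Ref. [1], changes this. The single-particle energy becomes a strictly convex function of the angular momentum, which favors putting all the atoms in one angular-momentum state. Lundh [2] showed that multiply-quantized vortices then have the lowest energy if the interaction is sufficiently weak. Stronger interactions split them [2–4].

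Jackson, Kavoulakis, and Lundh [5] derived a universal phase diagram for this problem. They compared the energies of the axially symmetric states, found the lines on which these become unstable, and argued that those lines are exact continuous transitions in the limit of weak coupling and small anharmonicity. Kavoulakis [6] has recently extended the method to other traps. The criterion is local, however. It cannot detect a distant state of lower energy.

The rigorous results closest to this question concern other regimes. At strong coupling, the bulk of the annular cloud is free of vortices above a critical speed [7]. Annular vortex lattices in the lowest Landau level were treated in Ref. [8], and a sharp threshold is known for attractive gases [9]. For the harmonic trap, global minimizers with no vortex or one vortex were studied by Gérard, Germain, and Thomann [10] and by Schwinte [11].

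Here we address the global problem for the energy of Ref. [5]. We determine the ground state at all rotational frequencies, up to the exact coupling at which axial symmetry is first broken. We also show that the local criterion fails at large circulation.

Section II defines the model and states the results. Sections III and IV treat the continuous and the discontinuous transitions, and Sec. V assembles the phase diagram. Section VI deals with large circulation. We interpret the results in Sec. VII and summarize them in Sec. VIII.

## II. Model and approach

In oscillator units the trap is $\rho^2(1+\lambda\rho^2)/2$. The coupling is $\sigma a>0$, where $\sigma$ is the number of atoms per unit axial length and $a$ is the scattering length. For small $\lambda$ and $\sigma a$ the order parameter lies in the lowest Landau level,

$$\Psi=\sum_{j\ge0}c_j\Phi_j,\qquad \Phi_j=f_j(\rho)e^{ij\phi},\qquad f_j=\frac{\rho^je^{-\rho^2/2}}{\sqrt{\pi j!}}.$$

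The $c_j$ are complex, $n_j=|c_j|^2$, and $\sum n_j=1$. We identify states that differ by a constant phase. Up to a constant, the energy per particle of Ref. [5], in units of $\lambda\hbar\omega$, is

$$E=\sum_j\Big(\frac{j^2}2-\nu j\Big)n_j+GH,\qquad H=2\pi\int|\Psi|^4d^2\rho, \tag{1}$$

with $G=\sigma a/\lambda$ and $\nu=(\Omega/\omega-1)/\lambda-3/2$. Here $\Omega$ is the rotational frequency and $\omega$ is the trap frequency. All our results concern Eq. (1).

Let $V_{ij}=2^{-i-j}\binom{i+j}{i}$ and $V_j=V_{jj}=V_{j-1,j}$. For $i+j=k+l$ one has $2\pi\int f_if_jf_kf_l\,d^2\rho=\sqrt{V_{ij}V_{kl}}$. Expanding $\Psi^2$ in angular harmonics gives

$$H=\sum_L\Big|\sum_{i\le j,\ i+j=L}y_{ij}c_ic_j\Big|^2, \tag{2}$$

where $y_{jj}=\sqrt{V_j}$ and $y_{ij}=2\sqrt{V_{ij}}$ for $i<j$. Expanding $|\Psi|^2$ instead gives

$$H=\sum_{i,j}V_{ij}n_in_j+2\sum_{k\ge1}\Big\|\sum_j\beta^k_jf_jf_{j+k}\Big\|^2, \tag{3}$$

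where $\beta^k_j=\bar c_jc_{j+k}$ and $\|f\|^2=2\pi\int|f|^2d^2\rho$. By Eq. (2), $0\le H\le(\sum n_j)^2$, so $H$ is a continuous quartic form. States of bounded energy have bounded $\sum j^2n_j$, and ground states exist by compactness.

Let $E_m$ be the energy of the pure state $\Phi_m$. Then $E_{m-1}-E_m=\nu-\nu_m(G)$, where

$$\nu_m(G)=m-\tfrac12-G\Delta_m,\qquad \Delta_m=V_{m-1}-V_m=\frac{V_{m-1}}{2m}=\frac{V_m}{2m-1}.$$

Since $\Delta_m$ decreases with $m$, $\nu_m$ increases. We call the line $\nu=\nu_m(G)$ the line $\ell_m$, and the region $\nu_m\le\nu\le\nu_{m+1}$ the sector $m$, with $\nu_0=-\infty$.

We write $F_m=E-E_m$ as a homogeneous quartic form,

$$F_m=\sum_{i,j}\frac{t_i+t_j}2\,n_in_j+GH=\sum_{i\le j}b_{ij}n_in_j+2\sum w_{ij,kl}\,\mathrm{Re}(c_ic_j\bar c_k\bar c_l). \tag{4}$$

The last sum runs once over each choice of two different unordered pairs with $i+j=k+l$. The coefficients are

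$$t_j=\tfrac12(j^2-m^2)-\nu(j-m)-GV_m,\qquad w_{ij,kl}=Gy_{ij}y_{kl},$$

$$b_{jj}=t_j+GV_j,\qquad b_{ij}=t_i+t_j+4GV_{ij}\quad(i\ne j).$$

On $\ell_m$,

$$t_j=\tfrac12(j-m)(j-m+1)+G\Delta_m(j-3m+1). \tag{5}$$

As observed in Ref. [5], the second variation at $\Phi_m$ splits into blocks. For $1\le k\le m$ they are

$$B_k=\begin{pmatrix}b_{m,m-k}&w_k\\ w_k&b_{m,m+k}\end{pmatrix},\qquad w_k=2G\sqrt{V_mV_{m-k,m+k}},$$

and for $k>m$ they are the numbers $b_{m,m+k}$. For $m=2$ on $\ell_2$, and for $m=3$ on $\ell_3$,

$$\det B_2=3+\frac{7G}{16}-\frac{3G^2}{32},\qquad \det B_3=18-\frac{39G}{32}-\frac{45G^2}{512}. \tag{6}$$

The positive roots are simple:

$$G_2=\frac{7+\sqrt{337}}3\approx8.452520,\qquad G_3=\frac{8(\sqrt{889}-13)}{15}\approx8.968588.$$

The instability lines $\det B_m=0$ therefore cross $\ell_2$ and $\ell_3$ transversally, at points we call $X_2$ and $X_3$. We also set

$$G_1=\infty,\qquad G_4=\frac{128}{15},\qquad G_m=\frac1{4\Delta_m}\sim\frac{\sqrt\pi}2m^{3/2}\quad(m\ge5).$$

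We shall prove four statements.

**(A)** For $0<G\le G_2$ and every $\nu$, all ground states are pure. In the interior of sector $m$ the only one is $\Phi_m$. For each $G>G_2$ there is an interval of $\nu$ in which no pure state is a ground state.

**(B)** On $\ell_m$, for $0<G\le G_m$, the ground states are exactly $\Phi_{m-1}$ and $\Phi_m$. For $m=2,3$, neither is a ground state on $\ell_m$ when $G>G_m$.

**(C)** For $m=2,3$, in a neighborhood of $X_m$, $\Phi_m$ is a ground state if and only if $\nu\ge\nu_m$ and $\det B_m\ge0$. When the line $\det B_m=0$ is crossed there with $\nu>\nu_m$, the ground state changes continuously into a state with $m$-fold rotational symmetry.

**(D)** Let $\gamma=GV_m/m$. For all sufficiently large $m$, $\Phi_m$ is a strict local minimum throughout its sector for $0<\gamma\le2.455$, but it is not a ground state for any $\gamma\ge2.442$.

The lower bounds use squares of both kinds that occur in Eqs. (2) and (3). These are classical analogues of the particle-particle and particle-hole positivity conditions for reduced density matrices [12].

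## III. Continuous transitions

We start at the points $X_2$ and $X_3$. Set $L_0=7$ for $m=2$ and $L_0=9$ for $m=3$, and discard the squares with $L>L_0$ in Eq. (2). This can only lower $F_m$.

For $i+j>L_0$ there are then no $w$ terms, and the coefficient of $n_in_j$ is $t_i+t_j$, or $t_j$ if $i=j$. These coefficients all exceed 1. Indeed, $t_j$ is a convex quadratic in $j$ that increases beyond $j=(L_0+1)/2$, where it equals 1.943 for $m=2$ and 1.318 for $m=3$.

The remaining coefficients follow from Eqs. (4) and (5) and are listed in Table I. We write a symmetric matrix by giving its upper triangle, with rows separated by semicolons.

**Table I.** Coefficients at $X_m$, rounded to three decimals. Diagonal entries are $b$ and off-diagonal entries are $w$.

| Pairs | $m=2$ | $m=3$ |
|---|---|---|
| 00 | 4.170 | 7.484 |
| 01 | 8.396 | 13.529 |
| 02, 11 | 1, 5.977; 0 | 4.121, 6.342; 1.561 |
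| 03, 12 | −1.170, 7.320; 5.283 | 0.197, 7.767; 7.166 |
| 04, 13, 22 | −0.226, 4.226, 2.588; 3.113, 5.176; 0 | −0.484, 4.484, 2.746; 3.242, 5.492; 0 |
| 05, 14, 23 | 2.774, 2.363, 3.341; 3, 7.471; 6.283 | 0.955, 2.507, 3.545; 1.439, 7.927; 5.045 |
| 06, 15, 24, 33 | 7.302, 1.294, 2.046, 1.181; 4.943, 5.012, 2.894; 6.698, 4.575; 1.528 | 3.955, 1.373, 2.171, 1.253; 1.758, 5.318, 3.070; 3.803, 4.854; 0 |
| 07, 16, 25, 34 | 13.094, 0.699, 1.210, 1.563; 8.679, 3.203, 4.134; 8.377, 7.161; 10.075 | 8.235, 0.742, 1.284, 1.658; 3.917, 3.398, 4.387; 3.841, 7.598; 5.765 |
| 08, 17, 26, 35, 44 | | 13.656, 0.396, 0.742, 1.049, 0.586; 7.637, 2.097, 2.966, 1.658; 5.439, 5.549, 3.102; 6.363, 4.387; 1.210 |
| 09, 18, 27, 36, 45 | | 20.146, 0.210, 0.420, 0.642, 0.787; 12.707, 1.261, 1.927, 2.360; 8.599, 3.853, 4.719; 7.962, 7.208; 8.905 |

We also need a few coefficients beyond $L_0$. For $m=2$, the pairs 44, 35, 26, 45 have 1.943, 4.887, 7.887, 7.943. For $m=3$, the pairs 55, 46, 37, 56, 38, 66, 39 have 1.318, 3.637, 6.637, 6.197, 12.197, 4.879, 18.758.

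The unstable mode leaves no room for error, so we remove it exactly. With $r=\sqrt{b_{0m}}$, $r'=w_m/r$, and $\beta_j=\beta^m_j$, we subtract the square

$$S=|r\beta_0+1.2\beta_1+r'\beta_2+2\beta_3|^2\qquad(m=2),$$

$$S=|r\beta_0+1.1\beta_1+1.3\beta_2+r'\beta_3|^2\qquad(m=3).$$

At $X_2$, $(r,r')\approx(1,2.5880)$. At $X_3$, $(r,r')\approx(0.4442,2.8217)$. The subtraction cancels $b_{0m}$ and $w_m$, and replaces $b_{m,2m}$ by $\det B_m/b_{0m}$.

Next we subtract the Hermitian forms of Table II. In a matrix $Q_k$ the pair $ij$ stands for the variable $\bar c_ic_j$. In a matrix $P_L$ it stands for $c_ic_j$. The entries are exact decimals. The last column gives the successive pivots of Gaussian elimination, rounded. All pivots are positive, so all the forms are nonnegative.

**Table II.** The subtracted forms.

| $m$ | Matrix and pairs | Upper triangle | Pivots |
|---|---|---|---|
| 2 | $Q_0$: 00, 33, 44 | 4, −1.65, −0.5; 1, 0; 1 | 4, 0.32, 0.80 |
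| 2 | $Q_1$: 01, 12, 23, 34, 45 | 8.34, 5.98, 6.12, 4.23, 2.36; 5.23, 5.18, 4.37, 2.5; 6.23, 4.58, 1.99; 5.5, 0; 7.8 | 8.34, 0.94, 1.07, 1.34, 2.65 |
| 2 | $Q_3$: 03, 14, 25 | 2, 0, 1.34; 2.9, 2.51; 3.5 | 2, 2.9, 0.43 |
| 2 | $Q_4$: 04, 26 | 0.7, 2.05; 7 | 0.7, 1.00 |
| 2 | $P_6$: 33, 15, 06 | 0.47, 0.49, 1.18; 4.8, 1.29; 7.2 | 0.47, 4.29, 4.24 |
| 2 | $P_7$: 34, 25, 16, 07 | 4.5, 0, 4.13, 1.56; 4.8, 3.2, 1.21; 8.6, 0.7; 13 | 4.5, 4.8, 2.68, 11.27 |
| 3 | $Q_0$: 00, 44, 66 | 7, −1.05, 0; 0.25, −0.5; 4 | 7, 0.09, 1.30 |
| 3 | $Q_0$: 11, 55 | 1.5, −1.3; 1.25 | 1.5, 0.12 |
| 3 | $Q_1$: 01, 12, 23, 34, 45, 56 | 13.4, 6.34, 5.3, 4, 2.51, 1.37; 7.1, 5.49, 5.2, 3.89, 2; 4.99, 4.85, 4, 1.88; 5.7, 4.39, 3.2; 5.9, 0; 6.1 | 13.4, 4.10, 0.72, 0.81, 2.09, 1.40 |
| 3 | $Q_2$: 02, 13, 24, 35, 46 | 4.05, 2.47, 2.75, 2.97, 2.17; 3.19, 2.73, 3.07, 1.28; 3.75, 3.6, 3.1; 6.1, 4.01; 4.5 | 4.05, 1.68, 1.22, 2.46, 0.33 |
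| 3 | $Q_4$: 04, 15, 26, 37 | 1.5, 0, 0, 1.66; 4.3, 1.4, 2.97; 3.9, 3.85; 6.5 | 1.5, 4.3, 3.44, 0.20 |
| 3 | $Q_5$: 16, 38 | 1, 1.93; 4 | 1, 0.28 |
| 3 | $Q_6$: 06, 39 | 1, 0.64; 1 | 1, 0.59 |
| 3 | $P_7$: 25, 16, 07 | 2, 0, 1.28; 2.8, 0.74; 8 | 2, 2.8, 6.99 |
| 3 | $P_8$: 44, 35, 26, 17, 08 | 0.9, 0, 0, 1.66, 0.59; 0.2, 0, 0, 1.05; 1.45, 2.1, 0.74; 7.5, 0.4; 13.6 | 0.9, 0.2, 1.45, 1.40, 5.11 |
| 3 | $P_9$: 45, 27, 18, 09 | 2.95, 4.72, 2.36, 0.79; 8.5, 1.26, 0.42; 12.6, 0.21; 20 | 2.95, 0.95, 4.03, 17.28 |

The two tables are compared by the following rules.

- A diagonal entry at $ij$ contributes to $b_{ij}$.
- An off-diagonal entry of a $P$ matrix at $(ij,kl)$ contributes to $w_{ij,kl}$.
- An off-diagonal entry of $S$ or of $Q_1,\dots,Q_6$ at $(ij,kl)$ contributes to $w_{il,kj}$.
- An off-diagonal entry of $Q_0$ at $(ii,jj)$ contributes twice to $b_{ij}$.

For example, with $m=2$, we subtract from $w_{14,23}=7.471$ the entry 4.37 of $Q_1$ and the entry $1.2r'\approx3.106$ of $S$, which leaves $-0.005$. From $b_{03}=-1.170$ we subtract 2 and $-3.3$, which leaves 0.130.

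Four pairs are special: $(m,m)$, $(m-1,m-1)$, $(0,m)$, and $(m,2m)$. None of them occurs in Table II. Carrying out the subtraction, one finds that every other $b$ is left larger than 0.05, and every $w$ is left smaller than 0.006 in modulus.

Each leftover $w$ term corresponds to at least one nonzero off-diagonal entry of Table II. If that entry is at $(ij,kl)$, the term is at least $-0.006(n_in_j+n_kn_l)$. No pair has more than eight such entries, so these terms cost at most 0.048 of any $b$. Since $b_{mm}=0$ and $b_{m-1,m-1}=\nu-\nu_m$, we obtain

$$F_m\ge(\nu-\nu_m)\,n_{m-1}^2+\frac{\det B_m}{b_{0m}}\,n_mn_{2m}+0.002{\sum_{i\le j}}'n_in_j, \tag{7}$$

where the prime omits the special pairs. The derivation used finitely many strict inequalities between continuous functions of $\nu$ and $G$. Equation (7) therefore holds for all $\Psi$ in a whole neighborhood of $X_m$.

At $X_m$ the first two terms vanish. Thus $F_m\ge0$, and equality requires $n_j=0$ for $j\ne m-1,m$ and $n_{m-1}n_m=0$. The ground states are exactly $\Phi_{m-1}$ and $\Phi_m$.

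Near $X_m$, the conditions $\nu\ge\nu_m$ and $\det B_m\ge0$ are clearly necessary for $\Phi_m$ to be a ground state. Equation (7) shows that they are sufficient, and that $\Phi_m$ is the only ground state if also $\nu>\nu_m$.

Now let the parameters approach a point with $\det B_m=0$ and $\nu>\nu_m$. By compactness and uniqueness, the ground states converge to $\Phi_m$, so the transition is continuous. The energies also converge, and hence $\sum_{j\ne m}j^2n_j\to0$.

To obtain the symmetry, split such a ground state as $\Psi'+\Psi''$, where $\Psi'$ contains the $j$ divisible by $m$. Let $\eta$ be the squared norm of $\Psi''$. By conservation of angular momentum, $F_m$ has no term linear in $\Psi''$. Therefore

$$F_m(\Psi)=F_m(\Psi')+D(\Psi'')+o(\eta),$$

where $D$ is the quadratic part of $F_m$ at $\Phi_m$. Applying Eq. (7) to $\Phi_m+\epsilon\Psi''$ with $\epsilon\to0$ gives $D(\Psi'')\ge0.002\eta$. Moreover $F_m(\Psi')\ge(1-\eta)^2\min F_m\ge\min F_m$, because $\min F_m\le0$. Hence $\eta=0$ close to the line, and $\Psi$ is invariant under rotation by $2\pi/m$. This proves (C).

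## IV. Discontinuous transitions

We now show, for the other values of $m$, that $F_m\ge0$ on $\ell_m$ at $G=G_m$, with equality only for $\Phi_{m-1}$ and $\Phi_m$. For $m=1$ we treat all $G>0$.

### A. The first vortex

We use an inequality known from the harmonic problem [11], with an argument familiar from the theory of yrast states [13]. In the two-particle state $\Psi\otimes\Psi$ the relative angular momentum is an even nonnegative integer. It vanishes with probability $H$, and its mean is $\sum jn_j-|J|^2$, where $J=\sum\sqrt{j+1}\,\beta^1_j$. Thus $2(1-H)\le\sum jn_j-|J|^2$, and Eq. (5) gives

$$F_1\ge\tfrac12\sum_j j(j-1)n_j+\tfrac12G|J|^2.$$

The right side vanishes only for $\Phi_0$ and $\Phi_1$.

### B. Circulation five or more

By Eq. (3),

$$F_m=\sum_{i,j}C_{ij}n_in_j+2G\sum_{k\ge1}\Big\|\sum_j\beta^k_jf_jf_{j+k}\Big\|^2,\qquad C_{ij}=\frac{t_i+t_j}2+GV_{ij}. \tag{8}$$

Put $L=i+j$, $s=L-2m+1$, and $d=|i-j|$. For $G\Delta_m=1/4$, Eq. (5) gives

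$$8C_{ij}=s^2+s+d^2-4m+2V_{ij}/\Delta_m. \tag{9}$$

Let $p=\lceil L/2\rceil$, $\delta=2p-L$, and $z=d^2-\delta$. At fixed $L$, the largest $V_{ij}$ is $V_p$, attained at $d=\delta$. Raising $d$ by two multiplies $V_{ij}$ by $1-2(d+1)/(L+d+2)$, and so lowers it by at most $V_p(d+1)/(p+1)$. Summing these steps,

$$V_{ij}\ge V_p\Big[1-\frac z{4(p+1)}\Big].$$

This bound is linear in $z$. Using it for $z\le4(p+1)$, and $V_{ij}\ge0$ otherwise, we find

$$z+2V_{ij}/\Delta_m\ge\min\{2V_p/\Delta_m,\ 4(p+1)\}.$$

The sequence $V_p$ is convex, so $V_p\ge V_m+(m-p)\Delta_m$. Equation (9) then yields

$$8C_{ij}\ge\min\{s^2-1,\ (s+1)(s+2)\}.$$

For $d\le1$ we have $z=0$, and the bound $8C_{ij}\ge s^2-1$ holds by itself.

It follows that $C_{ij}\ge0$ unless $s=0$, in which case $C_{ij}\ge-1/8$. If $s=0$ and $d\ge3$, then $C_{ii},C_{jj}\ge1$, and each index belongs to at most one such pair. We absorb these negative terms in the diagonal ones and keep only $k=1$ in Eq. (8). With $\beta_j=\beta^1_j$ and $e_j=(j-m+1)^2-\frac14$,

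$$F_m\ge\frac78\sum_{j\ne m-1,m}n_j^2+\sum_je_j|\beta_j|^2+\Big(m-\frac12\Big)\Big|\sum_ju_j\beta_j\Big|^2. \tag{10}$$

The last term comes from projecting on $f_{m-1}f_m$, which gives $u_j=\sqrt{V_{jm}V_{j+1,m-1}}/V_m$. We have $u_{m-1}=1$, $u_m^2=m/(m+1)$, and

$$\frac{u_{j+1}^2}{u_j^2}=\frac{(j+m+1)^2}{4(j+1)(j+2)}.$$

This ratio exceeds 1 exactly when $j\le m-2$, so all $u_j\le1$.

The only negative term in Eq. (10) is $-|\beta_{m-1}|^2/4$. By the Cauchy-Schwarz inequality,

$$|\beta_{m-1}|^2\le\kappa\Big[\Big(m-\frac12\Big)\Big|\sum_ju_j\beta_j\Big|^2+\sum_{j\ne m-1}e_j|\beta_j|^2\Big],\qquad \kappa=\frac2{2m-1}+\sum_{j\ne m-1}\frac{u_j^2}{e_j}.$$

The sum of $1/(l^2-\frac14)$ over all nonzero integers $l$ is 4. Using the value of $u_m$,

$$\kappa<\frac2{2m-1}+4-\frac4{3(m+1)}\le4\qquad(m\ge5).$$

Therefore

$$F_m\ge\frac78\sum_{j\ne m-1,m}n_j^2+\Big(\frac1\kappa-\frac14\Big)n_{m-1}n_m,$$

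which is the required statement.

### C. Circulation four

Here $G=128/15$ and $t_j=\frac12(j-3)(j-4)+\frac13(j-11)$. The coefficient $C_{ij}$ is positive unless $t_i+t_j<0$. For the pairs with $t_i+t_j<0$ one finds

| $ij$ | 03 | 11 | 12 | 13 | 14 | 15 | 22 | 23 | 24 | 25 | 26 | 33 | 34 | 35 | 36 | 44 | 45 | 46 | 55 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $30C_{ij}$ | 27 | 118 | 61 | 19 | 0 | 4 | 36 | 10 | −5 | −3 | 18 | 0 | −5 | 1 | 22 | 0 | 13 | 37.5 | 33 |

The term 25 is absorbed by 22 and 55, both of which stay positive. For the terms 24 and 34 we keep $k=1,2$ in Eq. (8). Let $I$ be a set of indices outside which $C_{j,j+k}>0$. The triangle and Cauchy-Schwarz inequalities give

$$G\Big\|\sum_j\beta^k_jf_jf_{j+k}\Big\|^2+\sum_{j\notin I}C_{j,j+k}|\beta^k_j|^2\ge\frac G{1+R_k}\Big\|\sum_{j\in I}\beta^k_jf_jf_{j+k}\Big\|^2,$$

where $R_k=\sum_{j\notin I}GV_{j,j+k}/C_{j,j+k}$.

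Take $I=\{2,3,4\}$ for $k=1$ and $I=\{2,3\}$ for $k=2$. For $j\ge5$ put $l=j+(k-7)/2$. Then $GV_{j,j+k}\le GV_6<2$ and $\frac12(t_j+t_{j+k})+2\ge l^2/2$, so the corresponding term of $R_k$ is at most $4/l^2$. Hence

$$R_1\le\frac{64}{79}+\frac{96}{61}+4\Big(\frac{\pi^2}6-1\Big)<5,\qquad R_2\le\frac{64}{69}+\frac{64}{19}+\frac75+2<8.$$

We may thus replace $1/(1+R_k)$ by $1/6$ and $1/9$, respectively.

In the resulting bound on $F_4/2$, the coefficients of $n_2n_4$ and $n_3n_5$ are $\frac29-\frac16>0$ and $\frac{28}{135}+\frac1{30}>0$. The cross term for $k=2$ is proportional to $\bar c_2c_3c_4\bar c_5=\beta^1_2\bar\beta^1_4$, so we add it to the form for $k=1$. In the variables $\beta^1_2,\beta^1_3,\beta^1_4$ that form becomes

$$\begin{pmatrix}7/9&2/\sqrt{27}&35/(18\sqrt{15})\\ 2/\sqrt{27}&2/9&7/\sqrt{405}\\ 35/(18\sqrt{15})&7/\sqrt{405}&47/60\end{pmatrix}.$$

Its pivots are $7/9$, $2/63$, and $4/27$. Thus $F_4\ge0$, and equality requires $n_j=0$ for $j\ne3,4$ and $n_3n_4=0$.

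## V. Exactness of the phase diagram

For fixed $\Psi$, $F_m$ is an affine function of $(\nu,G)$. The region in which $\Phi_m$ is a ground state is therefore convex, and bounds at isolated points extend to whole regions.

On $\ell_m$ we have $F_m\ge0$ at $G=0$, by Eq. (5). At $G=G_m$ we have shown that $F_m\ge0$, with equality only for the two pure states. Interpolation gives the first part of (B). The second part follows from Eq. (6): beyond $G_m$ the state $\Phi_m$ is unstable, and $\Phi_{m-1}$ has the same energy.

Next we interpolate between $\ell_m$ and $\ell_{m+1}$ at fixed $G\le\min(G_m,G_{m+1})$. The only state that minimizes the energy at both ends is $\Phi_m$, so it is the only ground state in between. For $\nu<\nu_1$, $F_0$ exceeds its value on $\ell_1$ by $(\nu_1-\nu)\sum jn_j$, so $\Phi_0$ is the only ground state.

Since $G_4\approx8.533$, $G_5=64/7$, and $G_m$ increases thereafter, the smallest $G_m$ is $G_2$. This gives the first part of (A). Finally, let $G>G_2$ and take $\nu$ slightly above $\nu_2(G)$. There $\Phi_2$ has the lowest energy of all pure states, while $\det B_2<0$. No pure state is then a ground state, which completes the proof of (A).

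For $\lambda=0.05$, the threshold $\lambda G_2$ is the value $\sigma a\approx0.4226$ at which Ref. [5] found the first instability. Statement (A) shows that no other state intervenes below it, at any rotational frequency.

## VI. Large circulation

We turn to (D). For bounded $\gamma=GV_m/m$, we have $\nu-m=O(1)$ throughout sector $m$.

### A. Local stability

The relevant constant is the roton threshold found by Sinha and Shlyapnikov [14] for a straight channel,

$$\gamma_r=\min_{x>0}\frac x{(1-e^{-x})^2}.$$

The minimizer solves $e^x=1+2x$ and exceeds 1.256. Hence $\gamma_r=(1+2x)^2/(4x)>2.455$.

Fix $\gamma=2.455$ and write

$$A_\pm=b_{m,m\pm k}=\tfrac12k^2\pm k(m-\nu)+G(4V_{m,m\pm k}-2V_m).$$

For $k\ge5\sqrt m$ and large $m$, we have $A_\pm\ge k^2/2-O(k)-2\gamma m>2\gamma m\ge w_k$. These blocks are positive definite.

For $k<5\sqrt m$ put $x=k^2/(4m)$. We use the products

$$\frac{V_{m,m+k}}{V_m}=\prod_{i=1}^k\frac{2m+i}{2m+2i},\qquad \frac{V_{m,m-k}}{V_m}=\prod_{i=0}^{k-1}\frac{2m-2i}{2m-i},\qquad \frac{V_{m-k,m+k}}{V_m}=\prod_{i=1}^k\frac{m-i+1}{m+i}.$$

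The logarithms of the first two are $-x\pm\zeta+O(k^2/m^2)$, where $\zeta=k^3/(8m^2)-k/(4m)=O(k/m)$. The logarithm of the third is $-4x+O(k^2/m^2)$. It follows that $A_+-A_-=O(k)$, and that the mean $A=(A_++A_-)/2$ satisfies

$$A-w_k=2m\big[x-\gamma(1-e^{-x})^2\big]+O(k^2/m)\ge\frac{k^2}2\Big(1-\frac\gamma{\gamma_r}\Big)-O(k^2/m).$$

Thus $A-w_k\ge\epsilon k^2$ and $A+w_k\ge2w_k\ge\epsilon m$, with $\epsilon>0$ independent of $k$ and of large $m$. Consequently $\det B_k\ge\epsilon^2k^2m-O(k^2)>0$.

All blocks are therefore positive definite across the sector at $\gamma=2.455$. They are affine in $(\nu,G)$ and nonnegative across the sector at $G=0$. Hence they are positive definite for $0<\gamma\le2.455$. Since $b_{m,m+k}$ grows quadratically in $k$, $\Phi_m$ is a nondegenerate local minimum.

### B. A state of lower energy

Now fix $\gamma=2.442$, $x=1.8$, and $K=\lfloor\sqrt{xm}\rfloor$. Let $\chi_0,\chi_1$ be real trigonometric polynomials, independent of $m$, with $\langle\chi_0^2+\chi_1^2\rangle=1$. Brackets denote the average over $\phi$. We take $c_{m+k}$ to be the $k$th Fourier coefficient of

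$$\chi_0(\phi)+\sqrt2\,\chi_1(\phi)\cos K\phi .$$

For large $m$ this defines a normalized state, whose components form three groups of bounded size around $m$ and $m\pm K$. Its single-particle energy exceeds that of $\Phi_m$ by $\frac12xm\langle\chi_1^2\rangle+o(m)$.

For $i,j=m+O(\sqrt m)$, Stirling's formula gives $V_{ij}/V_m=e^{-(i-j)^2/(4m)}+o(1)$. In the limit, each matrix element thus depends only on the groups to which its indices belong. Summing over the groups,

$$H/V_m\to\langle\chi_0^4\rangle+h\langle\chi_1^4\rangle+h'\langle\chi_0^2\chi_1^2\rangle,\qquad h=\tfrac12+e^{-x}.$$

The value of the constant $h'$ is not needed.

The limiting energy is continuous in the $L^4$ norms of $\chi_0$ and $\chi_1$. It is therefore enough to make it negative for step functions. Let $\chi_1^2=q$ and $\chi_0=0$ on a fraction $\alpha$ of the circle. Elsewhere let $\chi_1=0$ and $\chi_0^2=(1-\alpha q)/(1-\alpha)$. The limiting value of $F_m/m$ is then

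$$\frac x2\alpha q+\gamma\Big[\frac{(1-\alpha q)^2}{1-\alpha}+h\alpha q^2-1\Big].$$

With $q=h^{-1/2}$ this equals

$$2\alpha q\Big[\frac x4-\gamma(1-\sqrt h)\Big]+O(\alpha^2).$$

Here $x/4=0.45$, while $\sqrt h<0.8157$ gives $\gamma(1-\sqrt h)>0.45006$. The expression is negative for small $\alpha$.

For large $m$, then, $\Phi_m$ is not a ground state anywhere in its sector at $\gamma=2.442$. Outside the sector another pure state has lower energy. The region in which $\Phi_m$ is a ground state is convex and reaches $G=0$, so it contains no point with $\gamma\ge2.442$. This proves (D).

Because $V_m\sim(\pi m)^{-1/2}$, the power $m^{3/2}$ in (B) is optimal. Moreover, for large $m$, $\Phi_m$ is still a nondegenerate local minimum at every point of its phase boundary with $G>0$. Every transition out of this phase is therefore discontinuous.

## VII. Physical interpretation

Near $X_2$ and $X_3$, the first way for the gas to lower its energy is to mix in a small amount of $\Phi_0$ and $\Phi_{2m}$. This is the vortex splitting described in Ref. [5]. Equation (7) shows that no large deformation does better.

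For large $m$ the cloud is a thin ring, which locally resembles the channel of Ref. [14]. The coupling used there equals $2\gamma$. That study compared periodic states at equal mean density, and found the roton instability at $2\gamma\approx4.9$ and a single row of vortices only at $2\gamma\approx5.4$.

A long ring, however, can redistribute its atoms. The state of Sec. VI B carries a row of vortices along a short arc, where the density per unit length is raised by the factor $h^{-1/2}\approx1.23$. This is the usual Maxwell construction. The energy gained grows with the length of the arc and eventually outweighs the cost of its ends. Since the deformation is large within the arc, the second variation does not detect it.

## VIII. Summary

We have found the ground state of the weak-coupling energy at all rotational frequencies for $\sigma a\le\lambda(7+\sqrt{337})/3$, and shown that axial symmetry is first broken exactly at this coupling. The discontinuous transitions between pure states are exact up to couplings of order $\lambda m^{3/2}$, and up to their end points for $m=2,3$. The instability lines are true continuous transitions near those two end points, but they are not phase boundaries for large $m$.

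We do not claim that $G_m$ is optimal for $m\ge4$. The full extent of the first two continuous lines, the smallest $m$ for which the local criterion fails, and the exact threshold at large $m$ remain open.
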